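\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sources and obstacles of arbitrary shape in a generic medium are determined by a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-harmonic inverse source and obstacle problems in a known inhomogeneous medium, in any dimension $d\ge2$. In a generic absorbing medium, a single far-field pattern determines every piecewise analytic source with Lipschitz interfaces. Neither corners nor convexity are needed. In a generic real medium, two frequencies suffice and one does not. We also prove that in a generic real medium one plane wave determines the shape of every sound-soft, sound-hard or homogeneous penetrable obstacle. Thus Schiffer's problem, which has a negative answer in free space, has a positive answer in a generic background. The same medium serves for all frequencies, incident directions and targets. Such media form a dense $G_\delta$ set in $C^\infty$, and they include explicit, arbitrarily weak perturbations of every smooth medium. The results justify a one-wave inversion scheme for non-convex source supports.
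\end{abstract}

\section{Introduction and main results}

The field of a time-harmonic acoustic source $f$ in an inhomogeneous medium solves
\begin{equation}\label{eq:model}
\Delta u+k^2n(x)u=f\quad\text{in }\R^d,\qquad
\lim_{r\to\infty}r^{\frac{d-1}2}(\partial_ru-iku)=0,\quad r=|x|.
\end{equation}
Here $d\ge2$, $k>0$, and $f\in L^2(\R^d)$ has compact support in $B_R=\{|x|<R\}$. The refractive index is known and lies in one of the sets
\[
\cN^m=\{n\in C^m(\R^d):\ \re n>0,\ \im n\ge0,\ n=1\text{ outside }B_R\},\qquad m\in\N_0\cup\{\infty\},
\]
which carry the $C^m$ topology. The real-valued elements form the subset $\cN^m_\R$. Problem \eqref{eq:model} is uniquely solvable in $H^2_{loc}$, and the far-field pattern $u^\infty$ is defined by
\[
u(x)=r^{-\frac{d-1}2}e^{ikr}\big(u^\infty(x/r)+O(1/r)\big),\qquad r\to\infty;
\]
see \cite{CK}. We ask which sources can be recovered from $u^\infty$.

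Some restriction is necessary, since $(\Delta+k^2n)\phi$ has zero far field whenever $\phi$ has compact support. For a homogeneous medium, convex polygonal supports were recovered by Ikehata \cite{Ik}, Kusiak and Sylvester \cite{KS}, and Bl\aa sten \cite{Bl}. Hu and Li \cite{HL}, whose paper is our starting point, treated a planar inhomogeneous medium. They determined a convex polygonal support, and also the source itself when it solves a known elliptic equation. Later work uses points of high curvature \cite{BL}, weakly singular points \cite{LHY} and split corners \cite{RX}. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} reached general boundary singularities through free boundary theory. All these arguments rely on a special feature of the unknown boundary.

The corresponding question for a sound-soft obstacle and one incident plane wave is Schiffer's problem. Uniqueness is known for small obstacles \cite{CS,Gi}, nearby obstacles \cite{SU}, polyhedra \cite{AR} and nowhere analytic boundaries \cite{HNS}. For penetrable convex polygons and polyhedra see \cite{HSV,EH}. One measurement can also separate two obstacles if it is allowed to depend on the pair; see \cite{LLO} and the result of H.~Liu described in \cite[Section 1.2]{WY1}. For general shapes, Wu and Yang have recently shown that uniqueness fails in free space. Their examples are sound-soft obstacles with two components \cite{WY1} and strictly convex homogeneous penetrable obstacles \cite{WY2}.

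We show that the restrictions on the shape can be dropped in a generic medium. First, we determine all piecewise analytic sources, with arbitrary Lipschitz interfaces and unknown densities. Second, we obtain global uniqueness for obstacles from one plane wave. Third, we extend the inversion scheme of \cite{HL} from convex polygons to general supports. The order of the quantifiers matters here: the medium is fixed first, and then there is no exceptional target, frequency or direction.

We use the word ``generic'' in a strong sense that includes explicit examples. Fix $\chi\in C^\infty(\R^d)$, positive in $B_R$ and zero elsewhere. For a non-integer $s>2$ and a dense sequence $(\omega_j)$ in $\Sp$, put
\begin{equation}\label{eq:W}
W(x)=\sum_{j\ge1}2^{-sj^2}\cos\big(2^{j^2}\omega_j\cdot x\big).
\end{equation}

\begin{defn}\label{def:generic}
A statement holds for a \emph{generic complex medium} if it holds for all $n$ in a set $\mathcal A\subset\cN^0$ with the following properties.
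\begin{itemize}
\item[(G1)] For every $m\in\N_0\cup\{\infty\}$, the set $\mathcal A\cap\cN^m$ is a dense $G_\delta$ subset of $\cN^m$.
\item[(G2)] $\mathcal A$ contains $n_0+i\epsilon\chi(1+W)$ for all $n_0\in\cN^\infty$, all $\epsilon>0$ and all $W$ as in \eqref{eq:W}.
\end{itemize}
For a \emph{generic real medium}, replace $\cN^m$ by $\cN^m_\R$, and replace the function in (G2) by $n_0+\epsilon\chi W$, whenever the latter is positive.
\end{defn}

We write $\one_D$ for the characteristic function of $D$, and ``analytic'' means real-analytic with complex values. A source is \emph{piecewise analytic} if
\begin{equation}\label{eq:pa}
f=\sum_{i=1}^N g_i\one_{D_i},
\end{equation}
where each $D_i$ is a Lipschitz open set with $\overline{D_i}\subset B_R$ and $g_i$ is analytic near $\overline{D_i}$. The sets may overlap or have holes. None of $N$, $D_i$, $g_i$ is known.

\begin{thm}[Determination of sources]\label{thm:source}\leavevmode
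\begin{itemize}
\item[(i)] For a generic complex medium and every $k>0$, two piecewise analytic sources with the same far-field pattern are equal.
\item[(ii)] For a generic real medium and all positive $k_1\ne k_2$, two piecewise analytic sources with the same far-field patterns at $k_1$ and at $k_2$ are equal.
\end{itemize}
In both cases more is true. Let $f$ be piecewise analytic, and let $K\subset B_R$ be compact with connected complement. If each measured far-field pattern of $f$ is also radiated by some $L^2$ source supported in $K$, then $\supp f\subset K$.
\end{thm}

An \emph{obstacle} is a Lipschitz open set $D$, possibly empty or disconnected, such that $\overline D\subset B_R$ and $\R^d\setminus\overline D$ is connected. For $\theta\in\Sp$, the total field $u=e^{ikx\cdot\theta}+u^{sc}$ solves $\Delta u+k^2nu=0$ outside $\overline D$, and $u^{sc}$ is radiating. Each component of $D$ is sound-soft ($u=0$ on its boundary), sound-hard ($\partial_\nu u=0$) or penetrable. In a penetrable component, $n$ is replaced by a real function $p$ that is analytic near the closure of the component, for example a constant. Then $u$ and $\partial_\nu u$ are continuous across the boundary, and we require $p\ne n$ on a dense subset of the boundary.

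\begin{thm}[Determination of obstacles]\label{thm:obstacle}
For a generic real medium, the following holds for all $k>0$ and $\theta\in\Sp$. If two obstacles $D$ and $\tilde D$ have the same far-field pattern for the incident wave $e^{ikx\cdot\theta}$, then $D=\tilde D$. The types of the components and their interior indices need not be known.
\end{thm}

In particular, the conclusion holds for $n=1+\epsilon\chi W$ for every small $\epsilon>0$. By \cite{WY1,WY2} it fails for $\epsilon=0$ when $d=2,3$. The theorem concerns the shape only; we do not claim to recover $p$. The hypotheses of Theorem \ref{thm:source} cannot be removed either.

\begin{prop}[Non-radiating sources]\label{prop:sharp}\leavevmode
\begin{itemize}
\item[(i)] If $n\in\cN^0$ is analytic in some ball inside $B_R$, then for all $k_1,k_2>0$ there is a nonzero piecewise analytic source whose far-field patterns at $k_1$ and $k_2$ vanish.
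\item[(ii)] For every $n\in\cN^2_\R$ and $k>0$, there is a nonzero piecewise constant source of the form \eqref{eq:pa} whose far-field pattern vanishes.
\end{itemize}
\end{prop}

The idea of the proofs is as follows. If uniqueness fails, a complex field satisfies an extra condition on a piece of hypersurface. This amounts to two real free boundary problems with the same free boundary. In an analytic medium, the Cauchy--Kovalevskaya theorem provides many such configurations. A fine ripple in the medium, however, displaces the two free boundaries by different amounts. We compute the difference by a blow-up at a boundary point, which takes the place of the corner expansion in \cite{HL}. A category argument, in the spirit of Lewy's unsolvable equation \cite{Le}, then leads from \eqref{eq:W} to smooth media.

Section \ref{sec:pre} develops the blow-up calculus. Sections \ref{sec:source} and \ref{sec:obstacle} treat sources and obstacles. Section \ref{sec:generic} completes the proofs of the results above, and Section \ref{sec:scheme} describes the inversion scheme.

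\section{Preliminaries}\label{sec:pre}

Throughout, $s>2$ and $\sigma>0$ are non-integers and $C^\sigma=C^{\lfloor\sigma\rfloor,\sigma-\lfloor\sigma\rfloor}$. We write $x=(x',x_d)$, and $B$ is the open unit ball. We use Schauder estimates and unique continuation freely. In particular, a solution of $\Delta u+qu=0$ in a domain, with $q$ bounded, is zero if $u$ and $\nabla u$ vanish on a piece of a Lipschitz graph.

Let $E$ be either $\R^d$ or a set $\{x_d\ge\psi(x')\}$, where $\psi$ is smooth, $\psi(0)=0$ and $\nabla\psi(0)=0$. Functions on $E$ need only be defined near $0$. The pointwise H\"older space $\Lambda^\sigma=\Lambda^\sigma(E)$ consists of the continuous functions $g$ for which there is a polynomial $Tg$ of degree less than $\sigma$ with $g-Tg=O(|x|^\sigma)$ on $E$. Given a sequence of radii $r\to0$, define the \emph{blow-up}
\[
[g]_\sigma(y)=\lim_{r\to0}r^{-\sigma}\big((g-Tg)\one_E\big)(ry),
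\]
as a weak-$*$ limit in $L^\infty_{loc}(\R^d)$. It exists along a subsequence and is $O(|y|^\sigma)$. If $E\neq\R^d$, it vanishes for $y_d<0$. Each proof below involves finitely many blow-ups, and we take them all along a common subsequence.

\begin{lem}\label{lem:calc}\leavevmode
\begin{itemize}
\item[(a)] If $g$ is a polynomial plus $O(|x|^{\sigma'})$ for some real $\sigma'>\sigma$, then $[g]_\sigma=0$.
\item[(b)] Let $\mu\in\N_0$, $g\in\Lambda^\sigma$, $w\in\Lambda^{\sigma+\mu}$ and $w=O(|x|^\mu)$. Let $w^{(\mu)}$ be the homogeneous part of $Tw$ of degree $\mu$. Then $gw\in\Lambda^{\sigma+\mu}$ and
\[
[gw]_{\sigma+\mu}=w^{(\mu)}[g]_\sigma+g(0)[w]_{\sigma+\mu}.
\]
\item[(c)] Let $L$ be a homogeneous differential operator of order $j$ with constant coefficients. If $g\in\Lambda^{\sigma+j}$ and $Lg\in\Lambda^\sigma$, then $TLg=LTg$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $\sigma$ is not an integer. For (b), write $gw=Tg\,Tw+(g-Tg)Tw+g(w-Tw)$. For (c), put $Q=TLg-LTg=L(g-Tg)-(Lg-TLg)$. The functions $r^{-\sigma}Q(r\,\cdot)$ are bounded as distributions on $\{y_d>0\}$. Since $\deg Q<\sigma$, this forces $Q=0$.
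\end{proof}

The next lemma is a pointwise Schauder estimate of Calder\'on--Zygmund type \cite{CZ}. We prove it by the dyadic method of \cite{Wa}.

\begin{lem}\label{lem:schauder}
Let $z\in C^2(E)$ and $\Delta z\in\Lambda^\sigma$. If $E\ne\R^d$, assume that $b(x')=z(x',\psi(x'))$ satisfies
\begin{equation}\label{eq:bdry}
|\nabla^jb(x')|\le C|x'|^{\sigma'+2-j},\qquad j=0,1,2,\quad\text{for some }\sigma'>\sigma .
\end{equation}
Then $z\in\Lambda^{\sigma+2}$, $\nabla z\in\Lambda^{\sigma+1}$, and in $\mathcal D'(\R^d)$ we have
\begin{equation}\label{eq:limit}
\nabla[z]_{\sigma+2}=[\nabla z]_{\sigma+1},\qquad
\Delta[z]_{\sigma+2}=[\Delta z]_\sigma+\beta(y')\delta(y_d).
\end{equation}
If $E=\R^d$, then $\beta=0$. Otherwise $\beta$ is the blow-up of order $\sigma+1$ of $x'\mapsto\partial_dz(x',\psi(x'))$.
\end{lem}

\begin{proof}
Subtract from $z$ the function $b(x')$, and a smooth function that vanishes on $\partial E$ and has Laplacian $T\Delta z$. By Lemma \ref{lem:calc}(a), this changes none of the blow-ups. So we may assume that $z=0$ on $\partial E$ and $\Delta z=O(|x|^\sigma)$.

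For large $l$, let $z_l$ be harmonic in $E\cap B_{2^{-l}}$ with the same boundary values as $z$. The maximum principle gives $|z-z_l|\le C2^{-l(\sigma+2)}$. The function $z_{l+1}-z_l$ is harmonic and vanishes on $\partial E$, so
\[
|\partial^\gamma(z_{l+1}-z_l)|\le C_\gamma2^{-l(\sigma+2-|\gamma|)}\quad\text{in }E\cap B_{2^{-l-2}}.
\]
We sum these estimates over $l$. For $|\gamma|<\sigma+2$, the numbers $\partial^\gamma z_l(0)$ converge with error $O(2^{-l(\sigma+2-|\gamma|)})$. For $|\gamma|=\lceil\sigma+2\rceil$, we get $|\partial^\gamma z_l|\le C2^{l(|\gamma|-\sigma-2)}$ in $E\cap B_{2^{-l-1}}$. Taylor's formula for $z_l$, at points with $2^{-l-3}\le|x|\le2^{-l-2}$, now shows that $z\in\Lambda^{\sigma+2}$.

Put $Y=z-Tz$. By Lemma \ref{lem:calc}(c), $\Delta Y=O(|x|^\sigma)$. The boundary values of $Y$ are smooth and $O(|x'|^{\sigma+2})$, so they vanish to order $\lceil\sigma+2\rceil$. The rescaled gradient estimate gives $\nabla Y=O(|x|^{\sigma+1})$.

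Finally, apply Green's formula to $r^{-\sigma-2}Y(r\,\cdot)$ on $r^{-1}E$. The boundary values tend to zero, the gradients are locally bounded, and the inner normals tend to $e_d$. In the limit we obtain \eqref{eq:limit}.
\end{proof}

The only property of the function \eqref{eq:W} that the local arguments use is the following.

\begin{defn}
A real function $W$ of class $C^s$ on an open set is \emph{rippled} if, for every point $x_0$ of the set and every $\omega\in\Sp$, there is a sequence of radii along which
\begin{equation}\label{eq:ripple}
[W(x_0+\cdot)]_s(y)=\re(ce^{i\omega\cdot y})+P(y),
\end{equation}
with a complex number $c\ne0$ and a polynomial $P$.
\end{defn}

This property is preserved by rigid motions and dilations. By Lemma \ref{lem:calc}, it is also preserved by adding a real smooth function and by multiplying with a positive smooth function. We always write $\omega=(\xi,\tau)\in\R^{d-1}\times\R$.

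\begin{lem}\label{lem:W}
Let $W(x)=\sum_{j\ge1}a_j2^{-sj}\cos(2^j\omega_j\cdot x)$, with $a_j\in[0,1]$ and $\omega_j\in\Sp$. Suppose that for each $\omega\in\Sp$ there are indices $J\to\infty$ along which $\omega_J\to\omega$, $a_J\to1$, and $a_{J+l}\to0$ for each fixed $l\ne0$. Then $W$ is rippled in $\R^d$. In particular, the function \eqref{eq:W} is rippled.
\end{lem}

\begin{proof}
It is classical that such a lacunary series lies in $C^s$. Let $m=\lfloor s\rfloor$, and let $\rho_j(y)$ be $\cos(\omega_j\cdot y+2^j\omega_j\cdot x_0)$ minus its Taylor polynomial of degree $m$ at $y=0$. Then $|\rho_j(y)|\le C\min(|y|^m,|y|^{m+1})$. For $r=2^{-J}$, the rescaled remainder of $W$ at $x_0$ is
\[
\sum_{l>-J}a_{J+l}\,2^{-sl}\rho_{J+l}(2^ly).
\]
Since $m<s<m+1$, the terms decay geometrically in $|l|$, uniformly in $J$ and locally uniformly in $y$. Hence only the term $l=0$ survives in the limit. Passing to a subsequence on which the phases converge modulo $2\pi$ gives \eqref{eq:ripple}. The series \eqref{eq:W} is the case in which $a_j=1$ for squares $j$ and $a_j=0$ otherwise.
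\end{proof}

If the pairs $(a_j,\omega_j)$ are independent and uniformly distributed, the hypothesis holds almost surely by the Borel--Cantelli lemma. The proofs below therefore also apply, almost surely, with this random field in place of \eqref{eq:W}.

We shall test the limit equations against the harmonic functions
\[
\Psi_\zeta(y)=\int_{\R^{d-1}}e^{-i\eta\cdot y'-|\eta|y_d}\zeta(\eta)\,d\eta,\qquad \zeta\in C_0^\infty(\R^{d-1}\setminus\{0\}).
\]
These decay rapidly on $\{y_d\ge-1\}$, together with all their derivatives.

\begin{lem}\label{lem:test}
Let $V$ be the right-hand side of \eqref{eq:ripple}, with $\xi\ne0$, and let $\mu\in\N_0$.
\begin{itemize}
\item[(a)] If $\zeta(\xi)\ne0$ and $\zeta(-\xi)=0$, then $\int_{y_d>0}y_d^\mu\,V\Psi_\zeta\,dy\ne0$.
\item[(b)] No function $Z$ of polynomial growth that vanishes for $y_d<0$ satisfies $\Delta Z=y_d^\mu\,V\one_{\{y_d>0\}}$ in $\R^d$.
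\end{itemize}
\end{lem}

\begin{proof}
Integrate first in $y'$. The polynomial $P$ contributes nothing, because $\zeta$ vanishes near $0$. The integral in (a) therefore equals $\frac c2(2\pi)^{d-1}\mu!\,\zeta(\xi)(|\xi|-i\tau)^{-\mu-1}$. Part (b) follows, since $\langle\Delta Z,\Psi_\zeta\rangle=\langle Z,\Delta\Psi_\zeta\rangle=0$.
\end{proof}

We also need the regularity theorem for the classical obstacle problem, due to Caffarelli \cite{Ca} and to Kinderlehrer and Nirenberg \cite{KN}; see also \cite[Chapter 2]{Fr}.

\begin{thm}\label{thm:CKN}
Let $u\ge0$ solve $\Delta u=h\one_{\{u>0\}}$ in $B_\rho(x_0)$, where $x_0\in\partial\{u>0\}$, $h\ge1/2$, $h\in C^{m,\alpha}$, $m\ge1$ and $0<\alpha<1$. There is $r_0>0$, depending only on $d,\rho,\alpha$ and on bounds for $\|u\|_\infty$ and $\|h\|_{C^{1,\alpha}}$, with the following property. If $\{u=0\}\cap B_r(x_0)$ contains a ball of radius $r/4$ for some $r<r_0$, then near $x_0$ the set $\{u>0\}$ is one side of a $C^{m+1,\alpha}$ hypersurface.
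\end{thm}

All local problems below are posed on sets of the form
\begin{equation}\label{eq:DG}
D=\{x\in B:x_d>\varphi(x')\},\qquad\Gamma=\{x\in B:x_d=\varphi(x')\},
\end{equation}
where $\varphi$ is Lipschitz on $\R^{d-1}$ and $\varphi(0)=0$. By Rademacher's theorem, $\Gamma$ has a tangent plane almost everywhere. The regularity statement in the next lemma is of the kind proved in \cite{CV,SS}. We include a short proof by the directional monotonicity argument of \cite{PSU}.

\begin{lem}\label{lem:fb}
For $j=1,2$, let $q_j,f_j\in C^s(B)$, and let $w_j\in C^1(B)$ satisfy
\[
\Delta w_j+q_jw_j=f_j\one_D\quad\text{in }B,\qquad w_j=0\quad\text{in }B\setminus D.
\]
Let $x_0\in\Gamma$ be a point where $\Gamma$ has a tangent plane and $f_1(x_0)\neq0$. After a rigid motion taking $x_0$ to $0$, the following holds near $0$. We have $D=\{x_d>\varphi(x')\}$ with a new function $\varphi\in C^{s+1}$ such that $\varphi(0)=0$ and $\nabla\varphi(0)=0$, and each $w_j|_D$ has a $C^{s+2}$ extension. Moreover, let $\psi$ be the Taylor polynomial of $\varphi$ of degree $\lfloor s\rfloor+1$, and let $E=\{x_d\ge\psi(x')\}$. Then:
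\begin{itemize}
\item[(a)] A $C^2$ function that vanishes with its gradient on $\Gamma$ is $O(|x|^{2s+2})$ on the closed region between $\Gamma$ and $\partial E$. In particular, the extensions satisfy $\Delta w_j+q_jw_j=f_j+O(|x|^{2s+2})$ in $E$.
\item[(b)] A $C^{s+2}$ function that vanishes with its gradient on $\Gamma$ satisfies \eqref{eq:bdry} for every $\sigma\le s+2$.
\end{itemize}
\end{lem}

\begin{proof}
Choose coordinates in which $x_0=0$ and $r^{-1}D$ tends to $\{y_d>0\}$ as $r\to0$. Put $\alpha=s-\lfloor s\rfloor$. Since $\Delta w_j$ is locally bounded, $w_j\in C^{1,\alpha}$. The function $u=\re(w_1/f_1(0))$ vanishes off $D$ and solves
\[
\Delta u=h\one_D,\qquad h=\re\frac{f_1-q_1w_1}{f_1(0)}\in C^{1,\alpha},\qquad h(0)=1 .
\]

\noindent{\bf Step 1}: The functions $u_r(y)=r^{-2}u(ry)$ tend to $(y_d^+)^2/2$ in $C^1_{loc}$.

Let $S(r)=\sup_{B_r}|u|$, and suppose that $S(r)/r^2$ is unbounded. Fix a small $\rho$, and let $r_l$ maximize $S(r)/r^2$ over $[1/l,\rho]$. The functions $u(r_l\,\cdot)/S(r_l)$ are bounded by $\max(1,|y|^2)$ on balls that exhaust $\R^d$, and their Laplacians tend to zero. A subsequence converges to a nonzero entire harmonic function that vanishes on a half-space, which is impossible. Hence $(u_r)$ is precompact in $C^1_{loc}$. Any limit differs from $(y_d^+)^2/2$ by a harmonic function that vanishes for $y_d<0$, and so equals $(y_d^+)^2/2$.

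\noindent{\bf Step 2}: $u\ge0$ near $0$.

For small $r$, the function $v=\partial_du_r-u_r$ satisfies $v\ge-1/(16d)$ in $B$, $v=0$ in $B\setminus r^{-1}D$, and $\Delta v\le-1/2$ in $B\cap r^{-1}D$. Let $y_0\in B_{1/2}\cap r^{-1}D$. Then $v+|y-y_0|^2/(4d)$ is superharmonic in $B_{1/2}(y_0)\cap r^{-1}D$ and nonnegative on the boundary of this set. So $v(y_0)\ge0$. Thus $e^{-y_d}u_r$ is nondecreasing in $y_d$ in $B_{1/2}$. It vanishes there for $y_d\le-1/8$, so $u_r\ge0$ in $B_{1/4}$.

\noindent{\bf Step 3}: Regularity.

We have $\Delta u=0$ almost everywhere on $\{u=0\}$. Hence, near $0$, the sets $\{u>0\}$ and $D$ differ by a null set, and Theorem \ref{thm:CKN} applies. Both sets are then sides of continuous graphs, so they coincide near $0$.

Suppose that $w_1,w_2\in C^{m,\alpha}(\overline D)$ near $0$, with $1\le m\le\lfloor s\rfloor$. Then $h|_D$ has a $C^{m,\alpha}$ extension, so $\Gamma$ is of class $C^{m+1,\alpha}$. Schauder theory gives $w_j\in C^{m+1,\alpha}(\overline D)$. By induction, $\Gamma$ and $w_j|_{\overline D}$ are of class $C^{s+1}$. The first derivatives of $w_j$ vanish on $\Gamma$ and have Laplacians in $C^{s-1}(\overline D)$. Therefore $w_j\in C^{s+2}(\overline D)$, and Whitney's theorem provides the extensions.

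\noindent{\bf Step 4}: Proof of (a) and (b).

We have $\nabla^j(\varphi-\psi)=O(|x'|^{s+1-j})$ for $j\le2$. Taylor's formula in $x_d$ gives (a). For a function $z$ as in (b), it shows that $z(x',\psi(x'))$ is $(\varphi-\psi)^2$ times a $C^2$ function. So \eqref{eq:bdry} holds with $\sigma'=2s$, and $2s>s+2$.
\end{proof}

Whenever we apply this lemma, $w_j$ denotes the extension from then on. We shall also use the following identity. If $z\in C^2$ and $\nabla z=0$ on a $C^1$ hypersurface with unit normal $\nu$, then
\begin{equation}\label{eq:hess}
\nabla^2z=(\Delta z)\,\nu\otimes\nu\quad\text{on the hypersurface}.
\end{equation}

\section{Determination of source terms and their supports}\label{sec:source}

Given potentials $q_1,q_2$ on $\overline B$, consider the following local problem, in which the boundary is one of the unknowns.

\begin{itemize}
\item[(S)] Find $D$ as in \eqref{eq:DG}, a function $g_1\not\equiv0$ analytic near $\overline B$, a function $g_2\in\{g_1,\overline{g_1}\}$, and $w_1,w_2\in C^{1,1/2}(\overline B)$ such that
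\[
\Delta w_j+q_jw_j=g_j\one_D\quad\text{in }B,\qquad w_j=0\quad\text{in }B\setminus D,\qquad j=1,2.
\]
\end{itemize}

\begin{prop}\label{prop:S}
Let $q_1,q_2\in C^s(B)$ and $q_1-q_2=\kappa W$, where $\kappa\in\mathbb C\setminus\{0\}$ and $W$ is rippled. Then {\rm(S)} has no solution.
\end{prop}

\begin{proof}
Suppose that there is a solution. In each of the two cases below we move a suitable point of $\Gamma$ to the origin. We then take blow-ups along radii for which \eqref{eq:ripple} holds at that point with $\xi\neq0$.

\noindent{\bf Case 1}: $g_1$ does not vanish identically on $\Gamma$.

Apply Lemma \ref{lem:fb} at a point where $g_1\ne0$, and work in the resulting set $E$. By \eqref{eq:hess}, $w_j=g_j(0)x_d^2/2+O(|x|^3)$. Lemma \ref{lem:calc}(b) with $\mu=2$ gives $q_jw_j\in\Lambda^{s+2}$, so $\Delta w_j\in\Lambda^{s+2}$. By Lemma \ref{lem:schauder}, $w_j\in\Lambda^{s+4}$. In particular $[w_j]_{s+2}=0$, and therefore
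\[
\Delta[w_j]_{s+4}=-\tfrac12g_j(0)\,y_d^2\,[q_j]_s+\beta_j(y')\delta(y_d).
\]

The terms $\beta_j$ describe the displacement of the free boundary, and we now eliminate them. Put $\Theta=g_2\partial_dw_1-g_1\partial_dw_2$. On $\Gamma$ we have $\Theta=0$, and \eqref{eq:hess} gives $\nabla\Theta=(g_2g_1-g_1g_2)\nu_d\nu=0$. By Lemma \ref{lem:fb}(a), $\Theta=O(|x|^{2s+2})$ on $\partial E$. Taking the blow-up of order $s+3$ of $\Theta|_{\partial E}$, we find $g_2(0)\beta_1=g_1(0)\beta_2$. Hence
\[
\Delta\Big(\frac{[w_1]_{s+4}}{g_1(0)}-\frac{[w_2]_{s+4}}{g_2(0)}\Big)=-\frac\kappa2\,y_d^2\,[W]_s\one_{\{y_d>0\}}\quad\text{in }\R^d .
\]
This contradicts Lemma \ref{lem:test}(b).

\noindent{\bf Case 2}: $g_1=0$ on $\Gamma$.

Let $m\ge1$ be the least order of a derivative of $g_1$ that does not vanish identically on $\Gamma$. It is finite because $g_1$ is analytic. Choose a point of $\Gamma$ where such a derivative is nonzero. The real or imaginary part of some derivative of order $m-1$ vanishes on $\Gamma$ and has nonzero gradient at this point. So, near the point, $\Gamma$ lies in an analytic hypersurface, and it coincides with that hypersurface by invariance of domain. After a rigid motion we may take $E=\overline D$. Then $w_j\in C^{s+2}(E)$ and
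\[
g_j=c_jx_d^m+O(|x|^{m+1}),\qquad c_j\ne0.
\]

We claim that $w_j\in\Lambda^{s+\mu}$ and $w_j=O(|x|^\mu)$ for $\mu=0,\dots,m+2$. This is clear for $\mu=0$. If it holds for some $\mu$, then $q_jw_j\in\Lambda^{s+\mu}$, and Lemma \ref{lem:schauder} gives $w_j\in\Lambda^{s+\mu+2}$ and $\nabla w_j\in\Lambda^{s+\mu+1}$. The homogeneous polynomial $w_j^{(\mu)}$ has zero Cauchy data on $\{x_d=0\}$, and its Laplacian is the part of degree $\mu-2$ in the Taylor series of $g_j$. If $\mu<m+2$, it follows that $w_j^{(\mu)}=0$, which gives the claim for $\mu+1$.

For $\mu=m+2$, the same argument gives $w_j\in\Lambda^{s+m+4}$ and $w_j^{(m+2)}=c_j'x_d^{m+2}$ with $c_j'\ne0$. Since $\nabla w_j=0$ on $\partial E$, we obtain
\[
\Delta[w_j]_{s+m+4}=-c_j'\,y_d^{m+2}[q_j]_s\one_{\{y_d>0\}}\quad\text{in }\R^d.
\]
Dividing by $c_j'$ and subtracting, we again contradict Lemma \ref{lem:test}(b).
\end{proof}

A \emph{localization} of $n$ at wavenumber $k$ is a function
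\begin{equation}\label{eq:loc}
q(y)=\rho^2k^2n(x_0+\rho Qy),\quad y\in\overline B,\qquad Q\in O(d),\quad\rho>0,\quad|x_0|+\rho<R.
\end{equation}
A \emph{conjugate pair} of $n$ is a pair $(q,\overline q)$, where $q$ is a localization. A \emph{two-frequency pair} consists of two localizations with the same $x_0,\rho,Q$ and with different wavenumbers.

\begin{lem}\label{lem:globalS}
If {\rm(S)} has no solution for any conjugate pair of $n$, then the conclusions of Theorem \ref{thm:source} hold for $n$ with one wavenumber. If {\rm(S)} has no solution for any two-frequency pair, then they hold with two wavenumbers.
\end{lem}

\begin{proof}
Piecewise analytic sources form a linear space. So it suffices to prove the last statement of the theorem, since $K=\emptyset$ then gives uniqueness.

Let $f$ be as in \eqref{eq:pa}, and suppose that $\supp f\not\subset K$, where $\supp$ denotes the essential support. Let $G$ be the unbounded component of $\R^d\setminus(\supp f\cup K)$. At each measured wavenumber, let $w$ be the difference of the two radiated fields. Then $\Delta w+k^2nw=f$ outside $K$. By Rellich's lemma and unique continuation, $w=0$ in $G$.

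The set $G$ is a proper subset of the connected set $\R^d\setminus K$. So $U=\R^d\setminus K$ meets $\partial G$, and $\partial G\cap U\subset\supp f$. For $i=1,\dots,N$ in turn, replace $U$ by $U\setminus\partial D_i$ if this set still meets $\partial G$. In the end $U$ meets $\partial G$, and for each $i$
\[
\text{either}\quad U\cap\partial D_i=\emptyset\qquad\text{or}\qquad U\cap\partial G\subset\partial D_i .
\]
Fix $x_0\in U\cap\partial G$. The second alternative occurs for some $i$. Otherwise $f$ would be analytic near $x_0$ and zero on $G$, which contradicts $x_0\in\supp f$.

For each such $i$, the graph $\partial D_i$ divides a small neighborhood of $x_0$ into two connected open parts, neither of which meets $\partial G$. At least one part lies in $G$, because $x_0\in\partial G$. They do not both lie in $G$, because $x_0\in\supp f$. So, near $x_0$, the set $G$ is one side of a Lipschitz graph, and $\one_{D_i}$ equals $\one_G$ or $1-\one_G$ almost everywhere. For the other indices, $\one_{D_i}$ is constant near $x_0$.

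Since $f=0$ in $G$, it follows that $f=g(1-\one_G)$ near $x_0$, with $g$ analytic and $g\not\equiv0$. Also $w\in C^{1,1/2}$ near $x_0$. With one wavenumber, the rescalings of $w$ and $\overline w$ solve (S) for a conjugate pair. With two wavenumbers, the rescalings of the two functions $w$ solve (S) for a two-frequency pair. Both are excluded by hypothesis.
\end{proof}

\section{Determination of obstacles}\label{sec:obstacle}

Let $q$ be a real potential on $\overline B$. In each of the following problems we seek $D$ as in \eqref{eq:DG} and a solution $v\in C^{1,1/2}(\overline B)$ of $\Delta v+qv=0$ in $B$, such that $v$ and $\overline v$ are linearly independent and one further condition holds.
\begin{itemize}
\item[(D)] $v=0$ on $\Gamma$.
\item[(N)] $\partial_\nu v=0$ almost everywhere on $\Gamma$. Equivalently, $\int_D(\nabla v\cdot\nabla\phi-qv\phi)\,dx=0$ for all $\phi\in C_0^\infty(B)$.
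\item[(P)] There are a real function $p$, analytic near $\overline B$ and with $p(0)\ne q(0)$, and a function $w\in C^{1,1/2}(\overline B)$, such that
\[
\Delta w+pw=(q-p)v\one_D\quad\text{in }B,\qquad w=0\quad\text{in }B\setminus D.
\]
\end{itemize}

\begin{prop}\label{prop:DNP}
If $q$ is rippled in $B$, then none of {\rm(D)}, {\rm(N)}, {\rm(P)} has a solution.
\end{prop}

\begin{proof}
Suppose that one of the problems has a solution. The real solutions $u_1=\re v$ and $u_2=\im v$ are of class $C^{s+2}$. By unique continuation, no nontrivial linear combination of them has zero Cauchy data on a piece of $\Gamma$. In each case we choose a point of $\Gamma$, move it to the origin, and choose $\omega=(\xi,\tau)$. We then take blow-ups along radii for which $[q]_s=\re(ce^{i\omega\cdot y})+P$.

\medskip
\noindent{\bf Problem (D).} Here $E=\R^d$. There is a point of $\Gamma$ where $\nabla u_1\ne0$. Near it, $\Gamma$ coincides with the $C^{s+2}$ hypersurface $\{u_1=0\}$, and $\nabla u_2=h\nabla u_1$ on $\Gamma$ for a $C^1$ function $h$. This function is not locally constant. Take as origin a point where its tangential gradient is nonzero. After a rotation and a linear change of the pair $u_1,u_2$, we have
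\[
\nabla u_1(0)=e_d,\qquad\nabla u_2(0)=0,\qquad\nabla_\Gamma h(0)=(a,0),\quad a\in\R^{d-1}\setminus\{0\}.
\]
Lemma \ref{lem:calc}(b) with $\mu=1$ and Lemma \ref{lem:schauder} give $u_1\in\Lambda^{s+3}$, $\nabla u_1\in\Lambda^{s+2}$ and
\begin{equation}\label{eq:D1}
\Delta[u_1]_{s+3}=-y_d[q]_s .
\end{equation}

As in \cite{DS}, we approximate $u_2$ by polynomial multiples of $u_1$. For a real polynomial $H$ with $H(0)=0$, the function $z=u_2-Hu_1$ is $O(|x|^2)$, vanishes on $\Gamma$, and solves
\begin{equation}\label{eq:D2}
\Delta z=-qz-2\nabla H\cdot\nabla u_1-u_1\Delta H .
\end{equation}
The right-hand side lies in $\Lambda^{s+2}$, so $z\in\Lambda^{s+4}$. If $Tz\ne0$, its lowest homogeneous part vanishes on the tangent plane $\{x_d=0\}$. That part therefore equals $x_dH_1$, with $H_1$ homogeneous of positive degree. Replacing $H$ by $H+H_1$ removes it and creates only terms of higher order. After finitely many steps $Tz=0$, so that $z=O(|x|^{s+4})$ and $\nabla z=O(|x|^{s+3})$.

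On $\Gamma$ we have $\nabla z=(h-H)\nabla u_1$, so the tangential gradient of $H$ at $0$ is $(a,0)$. Equation \eqref{eq:D2} at $x=0$ gives $\partial_dH(0)=0$. The terms $qz$ and $u_1\Delta H$ have zero blow-up of order $s+2$. Hence
\begin{equation}\label{eq:D3}
\Delta[z]_{s+4}=-2a\cdot\nabla_{y'}[u_1]_{s+3}.
\end{equation}
The rescalings of $z$ are locally equi-Lipschitz and vanish on $r^{-1}\Gamma$. So $[z]_{s+4}=0$ on $\{y_d=0\}$.

By Liouville's theorem, \eqref{eq:D1} and \eqref{eq:D3} determine the two blow-ups up to polynomials. Modulo polynomials,
\[
[u_1]_{s+3}=\re\big(c(y_d+2i\tau)e^{i\omega\cdot y}\big),\qquad
[z]_{s+4}=\re\big(2ic(a\cdot\xi)(y_d+4i\tau)e^{i\omega\cdot y}\big).
\]
Setting $y_d=0$, we see that $\tau(a\cdot\xi)\re(ce^{i\xi\cdot y'})$ is a polynomial. This is false if we choose $\omega$ with $\tau(a\cdot\xi)\ne0$.

\medskip
\noindent{\bf Problem (N).} Again $E=\R^d$. The function $u_1$ does not vanish identically on $\Gamma$. Where $u_1\ne0$, put $h=u_2/u_1$. If $\nabla h$ vanished on a connected piece of $\Gamma$, then $h$ would equal a constant $h_0$ there, and $u_2-h_0u_1$ would have zero Cauchy data. So we may assume that $u_1(0)\ne0$, that $e=\nabla h(0)\ne0$, and that $\Gamma$ has the tangent plane $\{x_d=0\}$ at $0$. Since $\Delta h=-2\nabla u_1\cdot\nabla h/u_1\in C^{s+1}$, we have $h\in C^{s+3}$.

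Let $X$ be $\nabla h$ or $\nabla u_1$. This vector field is of class $C^2$ and is tangent to $\Gamma$ almost everywhere. So $X\cdot\nabla\one_D=0$ in distributions, and the local flow of $X$ preserves $D$ up to a null set. The flow then preserves $\Gamma$, because $\Gamma$ consists of the points whose neighborhoods all meet both $D$ and its complement in positive measure.

Let $\Phi_t$ be the flow of $\nabla h$. Put $\gamma(t)=\Phi_t(0)$ and $\nu(t)=(\Phi_t'(0))^{-\top}e_d$, where $\Phi_t'$ is the Jacobian matrix. Then
\[
\dot\gamma=\nabla h(\gamma),\qquad\dot\nu=-\nabla^2h(\gamma)\,\nu,
\]
so $\gamma$ and $\nu$ are of class $C^{s+2}$. Since $\Phi_t$ preserves $\Gamma$, the surface has a tangent plane at $\gamma(t)$ with normal $\nu(t)$. The flow line of $\nabla u_1$ through $\gamma(t)$ lies in $\Gamma$. Therefore
\begin{equation}\label{eq:N1}
\nu(t)\cdot\nabla u_1(\gamma(t))=0\quad\text{for all small }t.
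\end{equation}

Write $u_1=Tu_1+Y$, where $\nabla^jY=O(|x|^{s+2-j})$ for $j\le2$. We have $\gamma(t)=te+O(t^2)$ and $\nu(t)=e_d+O(|t|)$. So \eqref{eq:N1} becomes
\[
\partial_dY(te)=-\nu(t)\cdot\nabla Tu_1(\gamma(t))+O(|t|^{s+2}).
\]
The first term on the right is of class $C^{s+2}$, and the identity shows that it is $O(|t|^{s+1})$. As $s$ is not an integer, it is $o(|t|^{s+1})$. The rescalings of $Y$ converge in $C^1_{loc}$, so $\partial_d[u_1]_{s+2}(te)=0$ for all $t\in\R$.

On the other hand, $\Delta[u_1]_{s+2}=-u_1(0)[q]_s$. So $[u_1]_{s+2}=u_1(0)\re(ce^{i\omega\cdot y})$ modulo polynomials. It follows that $\tau\re(ice^{it\,\omega\cdot e})$ is a polynomial in $t$. This is false if we choose $\omega$ with $\tau(\omega\cdot e)\ne0$.

\medskip
\noindent{\bf Problem (P).} By the result for (D), applied in smaller balls, $v$ does not vanish on any piece of $\Gamma$. So there is a piece on which $(q-p)v\neq0$. Put $h=\overline v/v$ near it. As in the previous case, $\nabla h$ does not vanish identically on this piece. Apply Lemma \ref{lem:fb} to $w$ and $\overline w$ at a point of it where $\nabla h\ne0$. We work in the resulting set $E$, and write $\nabla h(0)=(a,b)\in\mathbb C^{d-1}\times\mathbb C$. By Lemma \ref{lem:schauder}, $U=[w]_{s+2}$ satisfies
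\begin{equation}\label{eq:P1}
\Delta U=v(0)[q]_s\one_{\{y_d>0\}}+\beta(y')\delta(y_d),\qquad\nabla U=[\nabla w]_{s+1}.
\end{equation}

The function $z=\overline w-hw$ is of class $C^{s+2}$ and vanishes with its gradient on $\Gamma$. Since $p$ and $q$ are real, the source terms cancel, and
\[
\Delta z=-pz-2\nabla h\cdot\nabla w-w\Delta h
\]
in $\overline D$. In $E$ this holds up to an error $O(|x|^{2s+2})$. The right-hand side vanishes on $\Gamma$, so $\nabla^2z=0$ on $\Gamma$ by \eqref{eq:hess}. By Lemma \ref{lem:fb}(a), $\partial_dz=O(|x|^{2s+2})$ on $\partial E$.

The terms $pz$ and $w\Delta h$ lie in $\Lambda^{s+2}$, the latter because $w=O(|x|^2)$. Also $\nabla w(0)=0$. Lemmas \ref{lem:calc} and \ref{lem:schauder} therefore give
\[
\Delta[z]_{s+3}=-2\nabla h(0)\cdot\nabla U\quad\text{in }\R^d,
\]
with no boundary term. Testing with $\Psi_\zeta$ yields $\langle U,\nabla h(0)\cdot\nabla\Psi_\zeta\rangle=0$. Now
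\[
\nabla h(0)\cdot\nabla\Psi_\zeta=\Delta(y_d\Psi_{\ell\zeta}),\qquad\text{where}\quad\ell(\eta)=\frac{ia\cdot\eta+b|\eta|}{2|\eta|}.
\]
So \eqref{eq:P1} implies that $\int_{y_d>0}y_d[q]_s\Psi_{\ell\zeta}\,dy=0$ for all $\zeta$. Since $(a,b)\ne0$, we can choose $\omega$ with $\xi\neq0$ and $\ell(\xi)\ne0$. This contradicts Lemma \ref{lem:test}(a).
\end{proof}

\begin{lem}\label{lem:globalO}
Let $n\in\cN^0_\R$. If none of {\rm(D)}, {\rm(N)}, {\rm(P)} has a solution for any localization of $n$, then the conclusion of Theorem \ref{thm:obstacle} holds for $n$.
\end{lem}

\begin{proof}
Let $D_1\ne D_2$ be obstacles with the same far-field pattern, and let $u$ and $v$ be their respective total fields. We may assume that $\overline{D_1}\not\subset\overline{D_2}$. The two fields agree in the unbounded component $G$ of $\R^d\setminus(\overline{D_1}\cup\overline{D_2})$.

The set $\R^d\setminus\overline{D_2}$ is connected and strictly larger than $G$. So it contains a point $x_0\in\partial G$, which must lie on $\partial D_1$. Choose a neighborhood $U$ of $x_0$, disjoint from $\overline{D_2}$, in which $\partial D_1$ is a graph and $U\setminus\overline{D_1}$ is connected. Then $U\setminus\overline{D_1}\subset G$, so $u=v$ there. Moreover, $v$ solves $\Delta v+k^2nv=0$ in all of $U$.

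As observed by Gintides \cite{Gi} in free space, $v$ and $\overline v$ are linearly independent on every open subset of $U$. Indeed, $n$ is real, so a linear relation between them would extend to $\R^d\setminus\overline{D_2}$. That is impossible, because $v-e^{ikx\cdot\theta}\to0$ at infinity.

If the component of $D_1$ at $x_0$ is sound-soft or sound-hard, then a rescaling of $v$ solves (D) or (N). If it is penetrable, move $x_0$ along $\partial D_1\cap U$ to a point where $p\ne n$. The function $w=u-v$ vanishes in $U\setminus D_1$ and solves $\Delta w+k^2pw=k^2(n-p)v\one_{D_1}$ in $U$. Rescaling gives a solution of (P). Each case contradicts the hypothesis.
\end{proof}

\section{Generic media and non-radiating sources}\label{sec:generic}

\begin{proof}[Proof of Theorems \ref{thm:source} and \ref{thm:obstacle}]
In the complex case, let $\mathcal A$ consist of the $n\in\cN^0$ for which (S) has no solution for any conjugate pair. In the real case, let $\mathcal A$ consist of the $n\in\cN^0_\R$ for which (S) has no solution for any two-frequency pair, and (D), (N), (P) have no solution for any localization. By Lemmas \ref{lem:globalS} and \ref{lem:globalO}, it remains to verify (G1) and (G2). We treat both cases together and omit the subscript $\R$.

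\noindent{\bf Step 1}: Property (G2).

For the media in (G2), Lemma \ref{lem:W} shows that $\im n$ is rippled in $B_R$ in the complex case, and that $n$ is rippled in $B_R$ in the real case. Propositions \ref{prop:S} and \ref{prop:DNP} give $n\in\mathcal A$.

\noindent{\bf Step 2}: The complement of $\mathcal A$ is a countable union of closed sets.

For $M\in\N$, let $F_M$ be the set of $n\in\cN^0$ for which one of the excluded problems has a solution obeying those of the following bounds that apply to it.
\begin{itemize}
\item In \eqref{eq:loc}, $|x_0|+\rho\le R-1/M$. The numbers $\rho$, $k$, $k_1$, $k_2$ and $|k_1-k_2|$ lie in $[1/M,M]$.
\item The Lipschitz constant of $\varphi$ and the $C^{1,1/2}(\overline B)$ norms of $v,w,w_1,w_2$ are at most $M$.
\item On $\overline B$, $|\partial^\gamma g_1|$ and $|\partial^\gamma p|$ are at most $M^{|\gamma|+1}\gamma!$ for all $\gamma$.
\item The numbers $\sup_B|g_1|$ and $|p(0)-q(0)|$, and the Gram determinant of $v,\overline v$ in $L^2(B)$, are at least $1/M$.
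\end{itemize}
Every solution obeys these bounds for some $M$, so $\cN^0\setminus\mathcal A=\bigcup_MF_M$.

Let $n_l\in F_M$ converge uniformly to $n\in\cN^0$. Along a subsequence, the type of problem and the choice of $g_2$ are fixed, and the parameters in \eqref{eq:loc} converge. By the Arzel\`a--Ascoli theorem, we may also assume that the functions $\varphi$ converge locally uniformly, that the solutions converge in $C^1(\overline B)$, and that the functions $g_1,p$ converge with all derivatives. The functions $\one_D$ then converge in $L^1(B)$. The equations, the vanishing conditions, the integral form of (N), and all the bounds pass to the limit. So $n\in F_M$, and $F_M$ is closed in $\cN^0$.

\noindent{\bf Step 3}: The set $F_M\cap\cN^m$ has empty interior in $\cN^m$.

By contracting the support of $n-1$ slightly and mollifying, one sees that $\cN^\infty$ is dense in $\cN^m$. So it suffices to approximate a given $n_0\in\cN^\infty$, in a given norm $C^{m'}$ with $m'<\infty$, by smooth media outside $F_M$.

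Choose a non-integer $s>\max(m',2)$ and a small $\epsilon>0$. By Step 1, the corresponding medium in (G2) lies outside $F_M$. By Step 2, it remains outside $F_M$ when $W$ is replaced by a sufficiently long partial sum of \eqref{eq:W}. The partial sums are smooth, less than $1$ in modulus, and uniformly bounded in $C^{m'}$. The resulting medium thus belongs to $\cN^\infty\setminus F_M$ and lies within $C\epsilon$ of $n_0$ in $C^{m'}$.

Finally, $\cN^m$ is an open subset of a complete metric space. Baire's theorem gives (G1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) We use a standard construction; compare \cite{ACTV}. Let $n$ be analytic near $\overline{B_\rho(x_0)}\subset B_R$. Put $\phi=\max(\rho^2-|x-x_0|^2,0)^4$ and $L_j=n^{-1}\Delta+k_j^2$. The operators $L_1$ and $L_2$ commute. So the piecewise analytic source $f=nL_1L_2\phi$ radiates the compactly supported fields $L_2\phi$ at $k_1$ and $L_1\phi$ at $k_2$. If $f$ were zero, unique continuation would give $L_2\phi=0$ and then $\phi=0$.

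(ii) We construct a quadrature domain, as is done for constant $n$ in \cite{KLSS}. Put $q_\epsilon(y)=\epsilon^2k^2n(\epsilon y)$. For small $\epsilon\ge0$, the functional
\[
\int_{B_4}\big(|\nabla w|^2-q_\epsilon w^2+2(1-2^d\one_B)w\big)\,dy
\]
is strictly convex and coercive on $\{w\in H_0^1(B_4):w\ge0\}$. By the standard theory of the obstacle problem \cite{Fr}, its minimizers $w_\epsilon$ are uniformly bounded in $W^{2,t}$ for each $t<\infty$, and
\[
\Delta w_\epsilon+q_\epsilon w_\epsilon=(1-2^d\one_B)\one_{\{w_\epsilon>0\}}.
\]
Hence $w_\epsilon\to w_0$ in $C^{1,1/2}$. Radial integration shows that $\{w_0>0\}=B_2$.

Fix a small $\delta>0$. For small $\epsilon$ we have $h=1-q_\epsilon w_\epsilon\ge1/2$, and $w_\epsilon>0$ in $B_{2-\delta}$. If $w_\epsilon(y)>0$ for some $y\in B_3\setminus B_{2+\delta}$, the maximum principle gives $\sup_{B_\delta(y)}w_\epsilon\ge\delta^2/(4d)$. This is impossible for small $\epsilon$. So $D=\{w_\epsilon>0\}\cap B_3$ lies between $B_{2-\delta}$ and $B_{2+\delta}$.

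Apply Theorem \ref{thm:CKN}, with $\rho=1/2$, at the points of $\partial D$. The radius $r_0$ is independent of $\epsilon$ and $\delta$. The hypothesis holds with $r=4\delta$ if $\delta$ was chosen small enough. So $D$ has $C^2$ boundary. The compactly supported function $w_\epsilon\one_{B_3}$ solves $\Delta w+q_\epsilon w=\one_D-2^d\one_B$ in $\R^d$. Scaling back gives the required source.
\end{proof}

\section{A data-driven inversion scheme}\label{sec:scheme}

The range tests of \cite{KS} and \cite[Section 6]{HL} decide whether a far-field pattern can be radiated from a given test domain. They recover the true support only if the field cannot be continued into it, which is why \cite{HL} is restricted to convex polygons. Theorem \ref{thm:source} removes this restriction in a generic medium.

A \emph{test domain} is a Lipschitz open set $\Omega$ such that $\overline\Omega\subset B_R$ and $\R^d\setminus\overline\Omega$ is connected. It need not be convex or connected. Let $F^{(\Omega)}:L^2(\Omega)\to L^2(\Sp)$ be the compact operator that maps a source to its far-field pattern at wavenumber $k$. It can be computed from the known medium. Let $(\psi_j)$ be an orthonormal basis of eigenfunctions of $F^{(\Omega)}F^{(\Omega)*}$, with eigenvalues $\lambda_j\ge0$. Define the indicator
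\[
I_k(\Omega)=\sum_j\frac{|\langle u^\infty,\psi_j\rangle_{L^2(\Sp)}|^2}{\lambda_j},
\]
with the conventions $0/0=0$ and $t/0=\infty$ for $t>0$.

\begin{thm}
For a generic complex medium, every $k>0$, every piecewise analytic source $f$ and every test domain $\Omega$,
\[
I_k(\Omega)<\infty\quad\text{if and only if}\quad\supp f\subset\overline\Omega .
\]
The intersection of the closures of all test domains with finite indicator is the union of $\supp f$ and the bounded components of its complement. For a generic real medium, the same holds for $I_{k_1}+I_{k_2}$ whenever $k_1\ne k_2$.
\end{thm}

\begin{proof}
By Picard's criterion, $I_k(\Omega)$ is finite exactly when $u^\infty$ lies in the range of $F^{(\Omega)}$. This is the case if $\supp f\subset\overline\Omega$, since $\partial\Omega$ is a null set. The converse is the last statement of Theorem \ref{thm:source}, with $K=\overline\Omega$.

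If $\overline\Omega$ contains $\supp f$, then it also contains the bounded components of $\R^d\setminus\supp f$, because $\R^d\setminus\overline\Omega$ is connected. Conversely, let $x$ lie in the unbounded component. Take a ball $B_{R'}$ that contains $\supp f$, with $R'<R$ and $R'\neq|x|$. If $x\in B_{R'}$, remove a thin tube that contains $x$, leads to the exterior, and avoids $\supp f$. The result is a test domain with finite indicator whose closure does not contain $x$.
\end{proof}

This characterization is for exact data. Our proofs use arbitrarily fine scales of the medium, and they give no stability estimate.

\end{document}
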